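\documentclass[12pt]{article}
\usepackage[height=8.85in,width=6.45in]{geometry}
\usepackage{amsmath,amssymb,xcolor,mdframed}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newenvironment{claim}[1]{\begin{mdframed}[linecolor=black!0,backgroundcolor=black!10]
\noindent\textbf{#1.}\ \itshape\ignorespaces}{\end{mdframed}}
\def\U{\mathrm{U}}
\def\bD{\mathbb{D}}
\def\bZ{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\el{\mathrm{el}}
\def\vev#1{\langle#1\rangle}
\DeclareMathOperator\Hom{Hom}

\title{\bfseries On the finite gaugings whose dual symmetry\\ is a higher group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine, in every dimension $D\ge2$, when gauging a finite subgroup of a
higher-group symmetry gives a theory whose symmetry is again a higher group.
The subgroup can be non-Abelian, non-normal, or itself a higher group, and the
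anomaly can be any $\U(1)$-valued cohomology class or bordism invariant.
We prove that three properties of a gauging are equivalent:
i) it is undone by the reverse gauging;
ii) $D-1$ linking pairings between finite groups are perfect;
iii) it is a succession of Tachikawa's tame Abelian gaugings, of strictly
decreasing form degree. The succession is unique.

For ordinary groups it follows that Tachikawa's sufficient condition is also
necessary. For higher groups it is not necessary, and we give a non-Abelian,
non-normal subgroup whose gauging has an invertible dual symmetry.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and summary}

Let $T$ be a $D$-dimensional quantum field theory whose symmetry $\Gamma$ is a
group or a higher group, possibly anomalous. Gauge a finite subgroup $H$ on
which the anomaly has been trivialized. When is the symmetry of $T/H$ again a
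higher group?

Tachikawa \cite{Tac} found a sufficient condition. Suppose that $H$ is normal,
Abelian and concentrated in one form degree, with extension class $e$. Suppose
also that the anomaly is \emph{tame}, that is, of the form
$a\cup\tilde e-\omega$, where $a$ is the $H$ gauge field and $\tilde e,\omega$
depend only on the $\Gamma/H$ background. Then the dual symmetry is a higher
group in which $e$ and $\tilde e$ have traded places. We call such a gauging
\emph{elementary}. For wilder anomalies he exhibited non-invertible defects.
This does not decide whether some other higher group could describe $T/H$, and
it does not cover more general subgroups.

As in \cite{Tac}, we describe a symmetry by its background fields. We say that
the symmetry of $T/H$ is the higher group $\tilde\Gamma$ if the sum over $H$
fields can be coupled to $\tilde\Gamma$ backgrounds \emph{reversibly}: the
gauging and its reverse compose to an Euler counterterm, in either order.
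One order says that $\tilde\Gamma$ is large enough to recover $T$. The other
says that its backgrounds are not redundant. Our results are as follows.
\begin{enumerate}
\item For each $0<j<D$, a gauging defines a pairing between the $(j-1)$-form
part of $H$ and the $(D-j-1)$-form part of the group gauged in the reverse
direction. The gauging is reversible if and only if both groups have connected
classifying spaces and all these pairings are perfect.
\item Every reversible gauging is, in a unique way, a succession of at most
$D-1$ elementary gaugings of strictly decreasing degree. Thus iterating the
construction of \cite{Tac} produces every group-like dual symmetry.
\item If $\Gamma$ and $H$ are ordinary finite groups, the dual symmetry is a
higher group if and only if $H$ is normal and Abelian and the anomaly, taken
together with the discrete torsion, is tame.
\item For higher groups in $D\ge3$, the subgroup $H$ need be neither normal nor
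Abelian.
\end{enumerate}

These results relate to earlier work in the following way.
\begin{itemize}
\item For $D=2$, result 3 is due to Naidu \cite[Theorem 3.4]{Naidu}, with
explicit formulas by Uribe \cite{Uribe}. Result 1 is modelled on Davydov's
criterion for invertible bimodule categories \cite{Davydov}; see
\cite[Sec.~5]{NR}. Our contribution is the case $D\ge3$, where we know of no
earlier necessary and sufficient condition of this kind.
\item Sufficient conditions in higher dimensions are known for 2-groups
\cite{KT,Thorngren} and for $\pi$-finite spectra \cite{FT,Liu,FMT}. The
description of gaugings by correspondences of $\pi$-finite spaces is taken from
\cite{FT,FMT}.
\item The non-invertible defects produced by general subgroups were studied in
\cite{BBFP,BST}. For $D=3$, Morita classes of fusion 2-categories were
analyzed in \cite{Dec}.
\item Dualizing one Postnikov layer at a time also appears in recent work of
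Perez-Lona \cite{PL}, as a way to undo gaugings of pre-quantum $\sigma$-models.
Here it appears as the normal form of an arbitrary reversible gauging.
\end{itemize}

\paragraph{Organization of the paper:}
Sec.~\ref{setup} sets up the problem and states the main theorem.
Sec.~\ref{perfect} shows that reversibility forces the pairings to be perfect,
by a count on products of spheres. Sec.~\ref{factor} constructs the
factorization, using the Blakers--Massey theorem. Sec.~\ref{conseq} derives
results 3 and 4. Appendix~\ref{AT} lists the standard topological facts
(T1)--(T5) that we use.

\paragraph{Notations and conventions:}
We write $\U(1)$ additively and put $\hat A=\Hom(A,\U(1))$. Fibers, pullbacks and
pushouts are homotopy ones. A $k$-dimensional disc is $\bD^k$. Signs depending
only on degrees and orientations are written $\pm$; they never matter.
For a space $U$ with finitely many components and finite total homotopy, and a
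locally constant function $f$, we set
\begin{equation}
\int_U f=\sum_{u\in\pi_0U}f(u)\prod_{i\ge1}\#\pi_i(U,u)^{(-1)^i},
\qquad |U|=\int_U1 .
\end{equation}
This is the usual measure of finite gauge theory \cite{Quinn}.

\section{Gauging, linking and reversibility}\label{setup}

\subsection{Preliminaries: backgrounds and anomalies}

Fix a connected space $B$, with base point $b$, for the backgrounds that are
never summed over. Manifolds are compact, oriented and equipped with a map to
$B$. We put $h^n=\Hom(E_n,\U(1))$, where $E_n$ is either of the following.
\begin{itemize}
\item Integral homology. Then $h^n=H^n(-,\U(1))$, and $B$ can be a point.
\item Bordism. Here $B$ maps to $B\mathrm{SO}$, and the map from a manifold to
$B$ lifts its stable tangent bundle. An example is
$B=B\mathrm{Spin}\times BG$ for a Lie group $G$.
\end{itemize}
All arguments apply to both choices.

A \emph{symmetry} is a fibration $X\to B$ whose fiber $X_b$ is connected and has
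finite homotopy groups that vanish above degree $D-1$. The group
$\pi_{k+1}X_b$ is its $k$-form part. The backgrounds on $M$ form the space
$X(M)$ of lifts of $M\to B$ to $X$. An \emph{anomaly} is a class
$\alpha\in h^{D+1}(X)$.

For any space $P$ over $B$, a class $\Theta\in h^{D+1}(P)$ defines an invertible
theory \cite{FH,Yonekura}. It assigns a Hermitian line to a closed $D$-manifold
mapped to $P$, an isometry to a bordism, and $e^{2\pi i\Theta}$ to a closed
$(D+1)$-manifold.\footnote{Choose one manifold in each bordism class, the empty
one in the trivial class. The line is spanned by the bordisms from the chosen
manifold. Two such bordisms differ by the value of $e^{2\pi i\Theta}$ on the
closed manifold that they form.}
In particular $\alpha$ gives a flat line bundle on $X(M)$. The partition
function of a theory with this symmetry and anomaly is a flat section.
We write $\cH(M)$ for the space of flat sections, with inner product
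$\vev{f,g}=\int_{X(M)}\bar fg$.

\subsection{Gaugings}

A \emph{gauging} consists of maps of symmetries over $B$ and a class,
\begin{equation}
X\xleftarrow{\ p\ }Z\xrightarrow{\ p'\ }X',\qquad
\Theta\in h^{D+1}(P),\qquad P=X\cup_p(Z\times[0,1])\cup_{p'}X' .
\end{equation}
The restrictions of $\Theta$ to $X$ and $X'$ are the anomalies $\alpha$ and
$\alpha'$ before and after gauging. In terms of cochains, $\Theta$ also contains
an action $\psi$ on $Z$ with $\partial\psi=p^*\alpha-p'^*\alpha'$, up to
counterterms on $X$ and $X'$. Put
\begin{equation}
Y=\text{fiber of }p',\qquad Y'=\text{fiber of }p .
\end{equation}
Then $Y$ is the classifying space $BH$ of the gauged group, and $Y'$ plays the
same role for the reverse gauging. We always assume that
\begin{equation}
\pi_{D-1}Y\to\pi_{D-1}X_b\ \text{ is injective.}\tag{F}\label{F}
\end{equation}
This holds whenever $H$ is a subgroup of $\Gamma$, meaning that $Y\to X_b$ is
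injective on all homotopy groups. Condition \eqref{F} is equivalent to the
injectivity of $\pi_{D-1}Z_b\to\pi_{D-1}(X_b\times X'_b)$, so it is symmetric in
$X$ and $X'$. It is also equivalent to the statement that the fiber $W$ of
$Z_b\to X_b\times X_b'$ has no homotopy in degrees $\ge D-1$.

For $z\in Z(M)$, the cylinder in $P$ gives an isometry $e^{2\pi i\psi(z)}$ from
the line at $pz$ to the line at $p'z$. The gauging acts on partition functions
by
\begin{equation}
K:\cH(M)\to\cH'(M),\qquad
(Kf)(x')=\int_{z\in Z(M),\ p'z=x'}e^{2\pi i\psi(z)}f(pz).
\end{equation}
By (T1), the reverse gauging acts by the adjoint $K^\dagger$. We call the
gauging \emph{reversible} if there is a $\lambda>0$ such that
\begin{equation}
K^\dagger K=\lambda^{\chi(M)},\qquad KK^\dagger=\lambda^{\chi(M)}\label{rev}
\end{equation}
for every closed $D$-manifold $M$. Counterterms on $X$ and $X'$ only multiply
$K$ by diagonal unitaries, so they do not affect \eqref{rev}.

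A gauging is the \emph{composite} of a chain of gaugings if $Z$ is the iterated
fiber product of the chain and $\Theta$ is pulled back from a class on the union
of the spaces $P$ of the chain. By (T1), the operator $K$ is then the product of
the operators of the chain.

\subsection{The linking pairing}\label{linking}

Let $j,l\ge1$ with $j+l=D$. Decompose the sphere as
\begin{equation}
S^{D+1}=N\cup_{M_j}N',\qquad M_j=S^j\times S^l,\quad
N=S^j\times\bD^{l+1},\quad N'=\bD^{j+1}\times S^l .
\end{equation}
Give these manifolds the constant map to $b$, with the stable framing coming
from $\mathbb R^{D+2}$. Fields on them are then maps to the fibers over $b$.
A \emph{lift of $x':M_j\to X'_b$ filled over $N$} is a lift $z:M_j\to Z_b$
together with an extension of $pz$ over $N$.

\begin{claim}{Lemma 1}
Any lift of $x'$ on $S^j\vee S^l$, together with an extension of its $X$ field
over the disc $*\times\bD^{l+1}$, extends to a lift filled over $N$. The space
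of such extensions is contractible.
\end{claim}
Indeed, $N$ deformation retracts onto $S^j\vee\bD^{l+1}$, so the data determine
the $X$ field on $N$. It remains to lift the $D$-cell of $M_j$ along
$Z_b\to X_b\times X'_b$, relative to its boundary. The space of such lifts is
contractible because $W$ has no homotopy in degrees $\ge D-1$.

Fix a base point $z_0\in Z_b$. An element $a\in\pi_jY$ is a based map
$S^j\to Z_b$ with a null-homotopy of $p'a$. An element $t\in\pi_lY'$ is a based
map $S^l\to Z_b$ with a null-homotopy of $pt$. Put on $N'$ the $X'$ field pulled
back from $p't$. By Lemma 1, $a$ and $t$ determine a lift of its boundary value
filled over $N$. The result is a map $S^{D+1}\to P_b$, the \emph{linking sphere}
$a*t$. We define
\begin{equation}
\vev{\ ,\ }:\pi_jY\times\pi_{D-j}Y'\to\U(1),\qquad \vev{a,t}=\Theta(a*t).
\end{equation}

By uniqueness, the linking sphere is natural for maps between diagrams
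$X\leftarrow Z\to X'$ that satisfy \eqref{F}. The construction also works with
$S^j$ replaced by $S^j\vee S^j$, since only $D$-cells have to be lifted. It then
gives a map from the join $(S^j\vee S^j)*S^l\simeq S^{D+1}\vee S^{D+1}$.
Composing with the pinch map shows that $\vev{a,t}$ is a homomorphism in $a$,
even when $\pi_1Y$ is non-Abelian. The same holds in $t$.

We write $R_i\subset\pi_iY$ and $R'_i\subset\pi_iY'$ for the subgroups that pair
trivially with everything. The pairings are \emph{perfect} if all these
subgroups are trivial.

\subsection{Elementary gaugings}\label{elem}

We need the construction of \cite{Tac} in a form that includes bordism
anomalies. Take a symmetry $Q$, a local system $A$ of finite Abelian groups on
$Q$, and degrees $m,l\ge1$ with $m+l=D$. Let $X\to Q$ and $X'\to Q$ be the
fibrations with fibers $K(A,m)$ and $K(\hat A,l)$ classified by
\begin{equation}
e\in H^{m+1}(Q,A),\qquad\tilde e\in H^{l+1}(Q,\hat A).
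\end{equation}
A gauging is \emph{elementary of degree $m$} if $Z=X\times_QX'$ and the linking
pairing is the canonical pairing of $A$ and $\hat A$.

\begin{claim}{Lemma 2}
Such a $\Theta$ exists if and only if $e\cup\tilde e=0$ in $h^{D+2}(Q)$. Two
choices differ by an element of $h^{D+1}(Q)$. Every elementary gauging is
reversible, with $\lambda=(\#A)^{(-1)^m}$.
\end{claim}

By (T5), the fiber of $P\to Q$ is the join $K(A,m)*K(\hat A,l)$. It is
$D$-connected, and $\pi_{D+1}=A\otimes\hat A$ is generated by linking spheres.
Hence (T2) gives an exact sequence
\begin{equation}
0\to h^{D+1}(Q)\to h^{D+1}(P)\xrightarrow{\delta}
h^{D+2}(Q,P)=\Hom(A\otimes\hat A,\U(1))^{\pi_1Q}\to h^{D+2}(Q),
\end{equation}
in which $\delta\Theta$ is the linking pairing. The classes $e$ and $\tilde e$
come from the tautological classes of the pairs $(Q,X)$ and $(Q,X')$. Their
relative cup product lies in $H^{D+2}(Q,P;\U(1))$, and on a fiber it is the
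canonical pairing up to sign. This proves the first two statements.

For ordinary cohomology, write $\partial a=e$, $\partial\hat a=\tilde e$ and
$\partial\omega=e\cup\tilde e$. The solutions are then exactly those of
\cite{Tac}:
\begin{equation}
\alpha=a\cup\tilde e-\omega,\qquad
\alpha'=(-1)^{m+1}e\cup\hat a-\omega,\qquad
\psi=(-1)^ma\cup\hat a .\label{tame}
\end{equation}

To prove reversibility, we spell out the equation $\delta\Theta=\pm e\cup\tilde e$.
Let $V$ be a $(D+2)$-manifold mapped to $Q$, with
$\partial V=\partial_1V\cup\partial_2V$. Suppose that the map is lifted to $X$
on $\partial_1V$ and to $X'$ on $\partial_2V$. Then
\begin{equation}
\Theta(\partial V)=\pm\int_Ve\cup\tilde e,\qquad
e\in H^{m+1}(V,\partial_1V;A),\quad
\tilde e\in H^{l+1}(V,\partial_2V;\hat A).\label{stokes}
\end{equation}

The operator $K$ acts fiberwise over $Q(M)$, so fix $q\in Q(M)$. Lifts of $q$ to
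$X$ exist only if $q^*e=0$. In that case their components form a torsor over
$H^m(M,A)$, and each has $\pi_i=H^{m-i}(M,A)$. By \eqref{stokes} with
$V=M\times\bD^2$, the loop $u\in H^{m-1}(M,A)$ has holonomy
$\pm\int_Mu\cup q^*\tilde e$. By Poincar\'e duality, nonzero flat sections over
$q$ therefore exist exactly when $q^*e=q^*\tilde e=0$. The same is true for $X'$.

When both classes vanish, choose reference lifts, and let $k(u,v)$ be the phase
$\psi$ at $u\in H^m(M,A)$ and $v\in H^l(M,\hat A)$. Apply \eqref{stokes} to
$V=M\times[0,1]^2$, with two $X$ lifts on one pair of opposite sides and two
$X'$ lifts on the other pair. This gives
\begin{equation}
k(u,v)-k(u,0)-k(0,v)+k(0,0)=\pm\int_Mu\cup v .
\end{equation}
Up to diagonal phases, $K$ is thus a Fourier transform. Both $K^\dagger K$ and
$KK^\dagger$ equal
\begin{equation}
\#H^m(M,A)\prod_{i<m}\#H^i(M,A)^{(-1)^{m-i}}
\prod_{i<l}\#H^i(M,\hat A)^{(-1)^{l-i}}=(\#A)^{(-1)^m\chi(M)},
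\end{equation}
where we used $\#H^i(M,\hat A)=\#H^{D-i}(M,A)$. This proves Lemma 2.

\subsection{The main theorem}

\begin{claim}{Theorem}
Let $D\ge2$. For a gauging satisfying \eqref{F}, the following are equivalent.
\begin{itemize}
\item[(a)] It is reversible.
\item[(a$'$)] The equations \eqref{rev} hold on $S^D$ and on
$S^j\times S^{D-j}$ for $0<j<D$.
\item[(b)] $Y$ and $Y'$ are connected, and the linking pairings
$\pi_jY\times\pi_{D-j}Y'\to\U(1)$ are perfect for $0<j<D$.
\item[(c)] Up to an equivalence of the final symmetry with $X'$, it is a
composite of $r\ge0$ elementary gaugings with nontrivial groups $A_i$ and
degrees $D>m_1>\dots>m_r\ge1$.
\end{itemize}
The chain in (c) is unique up to equivalence and counterterms, and
$A_i=\pi_{m_i}Y$.
\end{claim}

Lemma 2 gives (c)$\Rightarrow$(a), and (a)$\Rightarrow$(a$'$) is trivial. The
next two sections prove the rest.

\section{From reversibility to perfect pairings}\label{perfect}

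Assume (a$'$). All manifolds in this section map constantly to $b$.

\subsection{The sphere and connectedness}

Since $X_b$ has no homotopy in degrees $\ge D$, we have
$X(S^D)\simeq X(S^{D+1})\simeq X_b$, and likewise for $Z$ and $X'$. On $S^D$, the
lines are trivialized by filling in a disc. The operators $K$ and $K^\dagger$
are then multiplication by $|Y|$ and $|Y'|$, so
\begin{equation}
\lambda^{\chi(S^D)}=|Y||Y'|.\label{sphere}
\end{equation}

Define $v,w\in\cH(M_j)$ by integrating the amplitude of $\alpha$ over all
extensions of the boundary field to $N$ and to $N'$, respectively. Constant maps
from $S^{D+1}$ bound, so
\begin{equation}
\vev{w,v}=\int_{X(S^{D+1})}e^{2\pi i\alpha}=|X_b|.\label{wv}
\end{equation}

Take $j=1$. A field pulled back from a loop $g\in\pi_1X_b$ extends over
$N=S^1\times\bD^D$. Its space of extensions is contractible, since the relative
cells have dimensions $D$ and $D+1$. So $v$ is nonzero at this field. Restricting
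$v$ to the fields whose holonomy on $S^1$ is conjugate to $g$ gives a nonzero
state. The operator $K$ annihilates this state unless the conjugacy class of $g$
meets the image of $\pi_1Z_b$.

A proper subgroup of a finite group misses some conjugacy class. As $K$ is
injective, $\pi_1Z_b\to\pi_1X_b$ is onto, and $Y'$ is connected. By symmetry, so
is $Y$.

\subsection{One matrix element}

\begin{claim}{Lemma 3}
Suppose that $Y$ and $Y'$ are connected. Let $n'_j$ be the number of pairs
$(s,t)\in R'_j\times R'_l$ whose Whitehead product
$[p's,p't]\in\pi_{D-1}X'_b$ is trivial. Then on $M_j=S^j\times S^l$,
\begin{equation}
\frac{\vev{Kw,Kv}}{\vev{w,v}}=n'_j\,|Y||Y'|\,
\frac{|\Omega^jY|\,|\Omega^lY|}{|\Omega^{j+1}Y'|\,|\Omega^{l+1}Y'|}.
\label{element}
\end{equation}
\end{claim}

Let $\mathcal G$ be the space of triples $(x',z,z')$, where $x':M_j\to X'_b$,
$z$ is a lift of $x'$ filled over $N$, and $z'$ is a lift of $x'$ filled over
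$N'$. A triple defines a map
\begin{equation}
S^{D+1}=N\cup(M_j\times[0,2])\cup N'\to P_b ,
\end{equation}
which equals $x'$ on $M_j\times\{1\}$. By definition,
$\vev{Kw,Kv}=\int_{\mathcal G}e^{2\pi i\Theta}$.

Evaluating $z$ and $z'$ at the base point gives a fibration
$\mathcal G\to Z_b\times_{X'_b}Z_b$. Its base is connected because $Y$ is, and has
cardinality $|Z_b||Y|=|X_b||Y||Y'|$. The fiber over $(z_0,z_0)$ is built in three
stages.
\begin{enumerate}
\item The restriction of $z$ to $S^l$, with its filling, is a point
$t\in\Omega^lY'$. The restriction of $z'$ to $S^j$, with its filling, is a point
$s\in\Omega^jY'$. Together they fix $x'$ on $S^j\vee S^l$.
\item The field $x'$ extends over the top cell if and only if $[p's,p't]$ is
trivial. The space of extensions is then contractible.
\item By Lemma 1, it remains to choose the based lifts $z|_{S^j}$ of $p's$ and
$z'|_{S^l}$ of $p't$. They are $a\cdot s$ and $a'\cdot t$, with arbitrary
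$a\in\Omega^jY$ and $a'\in\Omega^lY$.
\end{enumerate}

We claim that on this configuration
\begin{equation}
\Theta=\pm\vev{a,t}\pm\vev{a',s}.\label{phase}
\end{equation}
First let $a$ and $a'$ be trivial. Then $z$ and $z'$ agree on $S^j\vee S^l$. They
therefore agree as lifts on all of $M_j$, because
$\pi_DZ_b=\pi_{D+1}X'_b=0$. The sphere deforms into $X_b$, where it is
null-homotopic, so $\Theta=0$.

To turn on $a$, choose a small disc $U\subset S^j$ with the base point on its
boundary. Deform $x'$, $z$ and the filling so that they are constant along $U$.
Over $U$ they are then given by $t$. Replace them over $U$ by the filled lift
used to define $a*t$, identifying $U/\partial U$ with $S^j$. The result is a
filled lift of the same $x'$ that restricts to $a\cdot s$ and $t$. By Lemma 1 it
is the required one.

This replacement changes the map to $P_b$ only on the ball
$U\times(\bD^{l+1}\cup S^l\times[0,1])$, relative to its boundary. Hence $\Theta$
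changes by its value on the sphere formed by the two versions of this ball. The
same replacement turns $0*t$ into $a*t$, so the change is $\pm\vev{a,t}$. The
element $a'$ is inserted in the same way in the other half of $S^{D+1}$. This
proves \eqref{phase}.

The integral over $a$ and $a'$ now gives $|\Omega^jY||\Omega^lY|$ if $s\in R'_j$
and $t\in R'_l$, and zero otherwise. Each of the $n'_j$ surviving components of
$\Omega^jY'\times\Omega^lY'$ has cardinality
$(|\Omega^{j+1}Y'||\Omega^{l+1}Y'|)^{-1}$. Multiplying by the cardinality of the
base and dividing by \eqref{wv} gives \eqref{element}.

\subsection{Multiplying over all $j$}

By (a$'$), the left side of \eqref{element} is $\lambda^{\chi(M_j)}$. The same
holds for the reverse gauging, with $Y$ and $Y'$ exchanged and an integer $n_j$
in place of $n'_j$. Put $c_i=|\Omega^iY||\Omega^iY'|$. The product of the two
equations is
\begin{equation}
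\lambda^{2\chi(M_j)}=n_jn'_j\,c_0^2\,
\frac{c_j\,c_{D-j}}{c_{j+1}\,c_{D-j+1}} .
\end{equation}
We have $c_D=1$, and $c_1=1/c_0$ by connectedness. The product over $0<j<D$
therefore telescopes:
\begin{equation}
\lambda^{2\sum_j\chi(M_j)}=c_0^{2D-4}\prod_{0<j<D}n_jn'_j .
\end{equation}
For both parities of $D$ we have $\sum_j\chi(M_j)=(D-2)\chi(S^D)$. By
\eqref{sphere}, the left side is $c_0^{2D-4}$. Hence
\begin{equation}
\prod_{0<j<D}n_jn'_j=1 .\label{index}
\end{equation}
Pairs with $t=0$ have trivial Whitehead product, so $n'_j\ge\#R'_j$, and likewise
$n_j\ge\#R_j$. All the groups $R_j$ and $R'_j$ are therefore trivial. This proves
(a$'$)$\Rightarrow$(b).

\section{From perfect pairings to elementary gaugings}\label{factor}

Assume (b). If $Y$ is contractible then so is $Y'$. In that case $p$ and $p'$ are
equivalences and (c) holds with $r=0$.

Otherwise, let $A=\pi_mY$ be the highest nonzero homotopy group, and put
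$l=D-m$. By (b), $A$ is Abelian, $Y'$ is $(l-1)$-connected, and
$\pi_lY'\cong\hat A$. We split off an elementary gauging of degree $m$ and use
induction on $m$.

\subsection{The top layer is automatically normal}

By (T3), factor $p'$ as $Z\to Z_1\to X'$. The first map has fiber $K(A,m)$, and
the second has fiber $Y_1$, the truncation of $Y$ to degrees $<m$. Let
$P_1=X\cup_ZZ_1$ be the pushout. Let $Q$ be obtained from $P_1$ by killing the
homotopy groups of degree $\ge D$, fiberwise over $B$.

\begin{claim}{Lemma 4}
The map $Z\to X\times_QZ_1$ is an equivalence. Hence $X\to Q$ has fiber
$K(A,m)$, and $Z_1\to Q$ has fiber $Y'$.
\end{claim}

It suffices to check this on the fibers over $b$, and we drop the subscript. The
map $Z\to X$ is $l$-connected and $Z\to Z_1$ is $m$-connected. By the
Blakers--Massey theorem (T4), $Z\to X\times_{P_1}Z_1$ is $(D-1)$-connected. Since
$P_1\to Q$ is $D$-connected, $X\times_{P_1}Z_1\to X\times_QZ_1$ is
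$(D-1)$-connected as well.

So $Z\to X\times_QZ_1$ is bijective on $\pi_i$ for $i<D-1$, and onto for
$i=D-1$. It is injective on $\pi_{D-1}$ by \eqref{F}, because $Z\to X\times X'$
factors through it. Neither side has homotopy in degrees $\ge D$. This proves the
lemma. The fibration $K(A,m)\to X_b\to Q_b$ also shows that $Q$ is a symmetry.

Next use (T3) to factor $Z_1\to Q$ as $Z_1\to X_1\to Q$. The second map has fiber
$K(\pi_lY',l)$, and the first has fiber $Y_1'$, the $l$-connected cover of $Y'$.
Put $Z_\el=X\times_QX_1$. By Lemma 4, $Z=Z_\el\times_{X_1}Z_1$. At the level of
spaces, our gauging is therefore the composite of
\begin{equation}
X\leftarrow Z_\el\to X_1\qquad\text{and}\qquad
X_1\leftarrow Z_1\to X'.\label{two}
\end{equation}
Both diagrams satisfy \eqref{F}: the first because $\pi_DQ_b=0$, and the second
because $\pi_{D-1}Y_1=0$.

\subsection{The anomaly is automatically tame}

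Let $P_\el=X\cup_{Z_\el}X_1$ and $P'=X_1\cup_{Z_1}X'$, and put
$P_2=P_\el\cup_{X_1}P'$.

\begin{claim}{Lemma 5}
The class $\Theta$ extends uniquely from $P$ to $P_2$. With this extension, the
first gauging in \eqref{two} is elementary and the second satisfies (b).
\end{claim}

We have $P=P_1\cup_{Z_1}X'$ and $P_2=P_\el\cup_{Z_1}X'$. Thus $P\to P_2$ is a
pushout of $P_1\to P_\el$. By Lemma 4 and (T5), this last map is given on the
fibers over $Q$ by
\begin{equation}
K(A,m)*Y'\to K(A,m)*K(\pi_lY',l).
\end{equation}
The map $Y'\to K(\pi_lY',l)$ is $(l+1)$-connected. By (T5), the map of joins is
$(l+m+2)$-connected. So $P\to P_2$ is $(D+2)$-connected, and (T2) gives
$h^{D+1}(P_2)\cong h^{D+1}(P)$.

We compute the pairings by naturality. The diagram $X\leftarrow Z\to Z_1$
satisfies \eqref{F} and has fibers $K(A,m)$ and $Y'$. It maps both to the original
diagram and to the first one in \eqref{two}. The two resulting maps from its
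pushout to $P_2$ are homotopic. Hence the pairing of the first gauging is the
original pairing $\pi_mY\times\pi_lY'\to\U(1)$, which is perfect. It is
$\pi_1Q$-invariant, being an element of $h^{D+2}(Q,P_\el)$. It therefore
identifies $\pi_lY'$ with $\hat A$ as a local system, and the first gauging is
elementary.

Similarly, $Z_\el\leftarrow Z\to X'$ satisfies \eqref{F} and has fibers $Y$ and
$Y_1'$. It maps both to the original diagram and to the second one in
\eqref{two}, compatibly in $P_2$. For $j<m$, it follows that the pairing on
$\pi_jY_1\times\pi_{D-j}Y_1'$ is the original pairing on
$\pi_jY\times\pi_{D-j}Y'$. For $j\ge m$ both groups vanish. This proves the
lemma.

Since $Y_1$ has homotopy only in degrees $<m$, induction factorizes the second
gauging. The class on its chain and the class on $P_2$ agree on $P'$, so they
glue by Mayer--Vietoris. This proves (b)$\Rightarrow$(c).

\subsection{Uniqueness}

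Take any chain as in (c). Let $Q$ be the base of its first step, $X_1$ the
symmetry after that step, and $Z_1$ the composite of the remaining steps. Then
$Z=X\times_QZ_1$.

The fiber of $Z\to Z_1$ is $K(A_1,m_1)$, while the fiber of $Z_1\to X'$ has
homotopy only below degree $m_1$. So $Z\to Z_1\to X'$ is the factorization used
above, and $A_1=\pi_{m_1}Y$. The fiber of $Z_1\to X_1$ is built from the spaces
$K(\hat A_i,D-m_i)$ with $i\ge2$, so it is $(D-m_1)$-connected. Thus
$Z_1\to X_1\to Q$ is also the factorization used above.

The fiber of $X\cup_ZZ_1\to Q$ is $K(A_1,m_1)*Y'$, which is $D$-connected. So $Q$
is the truncation of the pushout. The classes of the two factors are fixed by
Lemma 5. Induction completes the proof of the theorem.

\section{Consequences}\label{conseq}

\subsection{Ordinary groups}

If $Y=K(A,m)$, the theorem says that a reversible gauging is elementary. This is
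the converse of the claims in Secs.~2 and 3 of \cite{Tac}. For ordinary groups it
becomes a test on the initial data alone.

Let $B$ be a point and use ordinary cohomology. Take a finite group $\Gamma$, an
anomaly $\alpha\in Z^{D+1}(\Gamma,\U(1))$, a subgroup $H$, and a discrete torsion
$\psi\in C^D(H,\U(1))$ with $\partial\psi=\alpha|_H$. The pair $(\alpha,\psi)$
defines a class in $H^{D+1}(B\Gamma,BH;\U(1))$.

\begin{claim}{Corollary}
The gauging of $H$ with action $\psi$ extends to a reversible gauging, for some
finite higher group with some anomaly, if and only if both of the following hold.
\begin{itemize}
\item $H$ is normal and Abelian. Put $G=\Gamma/H$.
\item The class of $(\alpha,\psi)$ has no component $E^{p,q}_\infty$ with $q\ge2$
in the spectral sequence with $E_2^{p,q}=H^p(BG,*;H^q(H,\U(1)))$.
\end{itemize}
The second condition says that a counterterm brings $(\alpha,\psi)$ to the form
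$(a\cup\tilde e-\omega,0)$. The possible dual symmetries are exactly the
extensions of $G$ by the $(D-2)$-form symmetry $\hat H$ whose classes $\tilde e$
arise in this way.
\end{claim}

Suppose that a reversible extension exists. As $Y=BH$, it is elementary of degree
1. So $H$ is Abelian, and there is a fibration $BH\to B\Gamma\to Q$. Since
$H\to\Gamma$ is injective, the homotopy sequence shows that $H$ is normal and
$Q=BG$. By Lemma 2, $\Theta$ has the form \eqref{tame}. Restricting it to the
trivial dual background gives $(a\cup\tilde e-\omega,0)$. Conversely, data of
this form extend to an elementary gauging by \eqref{tame}.

It remains to compare the two forms of the second condition. The class of
$(a\cup\tilde e-\omega,0)$ has components only for $q\le1$. Conversely, suppose
that a class has components only for $q\le1$. Its $q=1$ component is represented
by some $\tilde e\in H^D(G,\hat H)$ with $d_2\tilde e=0$. By \cite{HS},
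$d_2\tilde e=\pm e\cup\tilde e$, so $\omega$ exists. For the appropriate sign of
$\tilde e$, the class $a\cup\tilde e-\omega$ has the same $q=1$ component. The
difference is pulled back from $G$ and can be absorbed in $\omega$.

\subsection{A non-Abelian, non-normal example}

Let $D\ge3$, and let a finite Abelian group $G$ act nontrivially on a finite
Abelian group $A$. Let the backgrounds for $X$ be a $G$ bundle $g$ and twisted
cocycles $\beta\in Z^2(M,A)$ and $\hat\beta\in Z^{D-1}(M,\hat A)$, with anomaly
$\alpha=\beta\cup\hat\beta$.

We gauge the non-Abelian 2-group $Y$ whose fields are $(g,\beta)$. It is not
normal. If $Y$ were the fiber of a map $X\to Q$, then $G=\pi_1Y$ would act
trivially on $\pi_{D-1}Q$. But $\pi_{D-1}Q$ would contain
$\pi_{D-1}X/\pi_{D-1}Y=\hat A$, on which $G$ acts nontrivially.

Take $X'=K(\hat G,D-1)$, with field $\hat g$ and no anomaly. Put
\begin{equation}
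Z=Y\times X',\qquad p(g,\beta,\hat g)=(g,\beta,0),\qquad\psi=g\cup\hat g .
\end{equation}
Then $Y'=K(\hat A,D-2)\times K(\hat G,D-1)$. For $j=1$, the linking pairing comes
from $\psi$ and is the canonical pairing of $G$ and $\hat G$. For $j=2$, it comes
from $\int_N\beta\cup\hat\beta$ on $N=S^2\times\bD^{D-1}$, and is the canonical
pairing of $A$ and $\hat A$ up to sign. By the theorem the gauging is reversible.
Its dual symmetry is the $(D-2)$-form symmetry $\hat G$, and it factorizes into
two elementary steps, of degrees 2 and 1.

\subsection{Miscellaneous remarks}
\begin{itemize}
\item For the wild anomaly $a\cup a\cup t(g)$ of \cite[Sec.~4]{Tac} in $D\ge3$,
the $G$ defects can be combined with gauged SPT defects into an invertible higher
group \cite{BDLS}; see also \cite{BCHK}. This is consistent with the corollary.
The corollary says that no coupling to a higher group, this one included, is
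reversible.

\item When $Y$ and $Y'$ are connected, the positive integer $\prod_jn_jn'_j$ in
\eqref{index} is defined for any gauging. It equals 1 exactly for the reversible
ones.

\item In the bordism setting $\tilde e$ can involve the tangent bundle. For
example, take $D=3$, $Q=B=B\mathrm{SO}$, $A=\bZ_2$, $m=2$, $e=0$ and
$\tilde e=w_2$. Then $X'=B\mathrm{Spin}$, and the elementary gauging is the
fermionization of \cite{GK}.

\item Condition \eqref{F} cannot be dropped. Let $D=2$, let $X$ and $X'$ be
points, and let $Z=BL$. Choose a non-Abelian group $L$ and a 2-cocycle $\psi$
that has only one irreducible projective representation. Then
$K=(\#L)^{-\chi(M)/2}$ satisfies \eqref{rev}, although $\pi_1Y=L$ is non-Abelian.
Here the gauged group acts trivially on $T$.

\item We have worked with background fields and partition functions, and have
not made a comparison with Morita equivalence of fusion $(D-1)$-categories. We
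have also left out $(D-1)$-form symmetries, unoriented manifolds and perturbative
anomalies.
\end{itemize}

\appendix
\section{Some algebraic topology}\label{AT}

A map is \emph{$k$-connected} if its fibers are $(k-1)$-connected. We use the
following standard facts; see \cite{Hatcher,MV}, and \cite{Quinn} for (T1).

\begin{itemize}
\item[(T1)] For a fibration $U\to V$ of spaces with finite total homotopy,
$\int_Uf=\int_{v\in V}\int_{U_v}f$. In particular $|U|=|V||U_v|$ if $V$ is
connected.

\item[(T2)] Let $V\to U$ be an $(n-1)$-connected map of connected spaces over
$B$, with $n\ge3$. Then $h^i(U,V)=0$ for $i<n$, and
\begin{equation}
h^n(U,V)=H^n(U,V;\U(1))=\Hom(\pi_n(U,V),\U(1))^{\pi_1U}.
\end{equation}
This is the relative Hurewicz theorem. For bordism, one also applies the Hurewicz
theorem and the Thom isomorphism to the relative Thom spectrum.

\item[(T3)] (Moore--Postnikov factorization.) Let $U\to V$ have connected fiber
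$F$. For each $k$ it factors as $U\to U_k\to V$, where the fiber of the second
map is the truncation of $F$ to degrees $\le k$, and the fiber of the first is
the $k$-connected cover of $F$. The factorization is unique up to equivalence.

\item[(T4)] (Blakers--Massey theorem \cite[Sec.~4.2]{MV}.) Let $U\to U_1$ be
$k_1$-connected and $U\to U_2$ be $k_2$-connected, with pushout $V$. Then
$U\to U_1\times_VU_2$ is $(k_1+k_2-1)$-connected. No assumption on fundamental
groups is needed.

\item[(T5)] Pushouts of spaces over a base are computed fiberwise. In particular,
if $U\to Q$ and $V\to Q$ have fibers $F$ and $F'$, then the pushout of
$U\leftarrow U\times_QV\to V$ has fiber $F*F'\simeq\Sigma(F\wedge F')$ over $Q$.
If $F$ is $(m-1)$-connected and $F'\to F''$ is $k$-connected, then
$F*F'\to F*F''$ is $(k+m+1)$-connected, as one sees by counting cells.
\end{itemize}

\begin{thebibliography}{99}\small
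\bibitem{Tac} Y.~Tachikawa, \emph{On gauging finite subgroups}, arXiv:1712.09542.
\bibitem{Naidu} D.~Naidu, \emph{Categorical Morita equivalence for
group-theoretical categories}, arXiv:math/0605530.
\bibitem{Uribe} B.~Uribe, \emph{On the classification of pointed fusion
categories up to weak Morita equivalence}, arXiv:1511.05522.
\bibitem{Davydov} A.~Davydov, \emph{Modular invariants for group-theoretical
modular data I}, arXiv:0908.1044.
\bibitem{NR} D.~Nikshych and B.~Riepel, \emph{Categorical Lagrangian
Grassmannians and Brauer--Picard groups of pointed fusion categories},
arXiv:1309.5026.
\bibitem{KT} A.~Kapustin and R.~Thorngren, \emph{Higher symmetry and gapped
phases of gauge theories}, arXiv:1309.4721.
\bibitem{Thorngren} R.~Thorngren, \emph{TQFT, symmetry breaking, and finite gauge
theory in 3+1D}, arXiv:2001.11938.
\bibitem{FT} D.~S.~Freed and C.~Teleman, \emph{Topological dualities in the Ising
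model}, arXiv:1806.00008.
\bibitem{Liu} Y.~L.~Liu, \emph{Abelian duality in topological field theory},
arXiv:2112.02199.
\bibitem{FMT} D.~S.~Freed, G.~W.~Moore and C.~Teleman, \emph{Topological symmetry
in quantum field theory}, arXiv:2209.07471.
\bibitem{BBFP} T.~Bartsch, M.~Bullimore, A.~E.~V.~Ferrari and J.~Pearson,
\emph{Non-invertible symmetries and higher representation theory II},
arXiv:2212.07393.
\bibitem{BST} L.~Bhardwaj, S.~Sch\"afer-Nameki and A.~Tiwari, \emph{Unifying
constructions of non-invertible symmetries}, arXiv:2212.06159.
\bibitem{Dec} T.~D.~D\'ecoppet, \emph{Drinfeld centers and Morita equivalence
classes of fusion 2-categories}, arXiv:2211.04917.
\bibitem{PL} A.~Perez-Lona, \emph{Gauging magnetic higher-form symmetries as
homotopy limits}, arXiv:2612.35616.
\bibitem{Quinn} F.~Quinn, \emph{Lectures on axiomatic topological quantum field
theory}, in Geometry and Quantum Field Theory, AMS, 1995.
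\bibitem{FH} D.~S.~Freed and M.~J.~Hopkins, \emph{Reflection positivity and
invertible topological phases}, arXiv:1604.06527.
\bibitem{Yonekura} K.~Yonekura, \emph{On the cobordism classification of symmetry
protected topological phases}, arXiv:1803.10796.
\bibitem{HS} G.~Hochschild and J.-P.~Serre, \emph{Cohomology of group
extensions}, Trans.\ Amer.\ Math.\ Soc.\ 74 (1953) 110.
\bibitem{BDLS} M.~Bertolini, L.~Di~Pietro, S.~C.~Lanza and A.~Santaniello,
\emph{Symmetry extension by condensation defects II: general dimensions and
higher-groups}, arXiv:2607.16099.
\bibitem{BCHK} M.~Barkeshli, Y.-A.~Chen, P.-S.~Hsin and R.~Kobayashi,
\emph{Higher-group symmetry in finite gauge theory and stabilizer codes},
arXiv:2211.11764.
\bibitem{GK} D.~Gaiotto and A.~Kapustin, \emph{Spin TQFTs and fermionic phases of
matter}, arXiv:1505.05856.
\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University
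Press, 2002.
\bibitem{MV} B.~A.~Munson and I.~Voli\'c, \emph{Cubical Homotopy Theory},
Cambridge University Press, 2015.
\end{thebibliography}

\end{document}
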